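\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cs}{\mathsf c}
\newcommand{\vt}{\vartheta}
\newcommand{\re}{\operatorname{Re}}

\title[Navier--Stokes--Fourier--Korteweg equations]{Time-asymptotic stability of Riemann solutions of arbitrary strength for heat-conducting capillary fluids}
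\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study generic Riemann solutions, made of a rarefaction wave, a contact discontinuity and a shock, for the one-dimensional Navier--Stokes--Fourier--Korteweg system. Han and Kim proved their time-asymptotic stability for $\gamma\in(1,2]$ when the contact wave and the shock are weak. We prove it for every $\gamma>1$ and for rarefaction and contact waves of any strength, whenever the shock is either weak or spectrally stable. The shock profile need not be monotone, and the perturbation need not be integrable. For $1<\gamma<3$ we also show that a shock of any given strength is spectrally stable if the heat conductivity and the capillarity are small. In that regime no assumption on the three waves remains.
\end{abstract}

\maketitle

\section{Introduction}

In the Lagrangian mass coordinate, the Navier--Stokes--Fourier--Korteweg (NSFK) system \cite{DS85} for the specific volume, velocity and temperature $U=(v,u,\theta)$ reads
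\begin{equation}\label{NSFK}
v_t=u_x,\qquad u_t+p_x=\Big(\frac{\mu u_x}{v}+K[v]\Big)_x,\qquad c_v\theta_t+pu_x=\alpha\Big(\frac{\theta_x}{v}\Big)_x+\frac{\mu u_x^2}{v},
\end{equation}
where
\[
p=\frac{R\theta}{v},\qquad K[v]=\kappa\Big(-\frac{v_{xx}}{v^5}+\frac{5v_x^2}{2v^6}\Big),\qquad c_v=\frac R{\gamma-1},
\]
and $R,\mu,\alpha,\kappa>0$, $\gamma>1$ are constants. We write $c_p=\gamma c_v$, $s=R\ln v+c_v\ln\theta$ for the entropy, and $\cs=\sqrt{\gamma p/v}$ for the sound speed. With the total pressure $\Pi=p-\mu u_x/v-K[v]$, the system has the conservation form $\cC[U]_t+\cJ[U]_x=0$, where
\[
\cC=\Big(v,\ u,\ c_v\theta+\frac{u^2}2+\frac{\kappa v_x^2}{2v^5}\Big),\qquad
\cJ=\Big(-u,\ \Pi,\ \Pi u-\frac{\alpha\theta_x}v-\frac{\kappa v_xu_x}{v^5}\Big).
\]
A solution with far-field states $U_\pm$ is expected to approach a viscous version of the Riemann solution of the Euler equations.

For $\kappa=0$, the stability of weak contact waves and of their superposition with rarefaction waves was proved in \cite{HXY08,HLM10}; see \cite{LL26} for large perturbations. Kang, Vasseur and Wang \cite{KVW23,KVW25} used the method of $a$-contraction with shifts \cite{KV21} to treat weak patterns containing both a rarefaction wave and a shock, and Chen \cite{C26} obtained decay rates for them. A single strong shock is stable under zero-mass perturbations if $\gamma$ is close to $1$ \cite{KM85}, and under integrable perturbations if it is spectrally stable \cite{MZ04,YZ25}. Two well separated strong shocks of the isentropic system are treated in \cite{C21}.

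For $\kappa>0$, weak contact waves, alone or with rarefaction waves, were studied in \cite{CX13,CS19}, and Han \cite{H26} constructed weak shock profiles. The closest work to ours is that of Han and Kim \cite{HK}. They prove the stability of generic Riemann solutions of \eqref{NSFK} with a rarefaction wave of any strength, under three restrictions: $\gamma\le2$, a weak contact wave, and a weak shock. We remove the first two. We replace the third by spectral stability, which we verify for shocks of any strength in a range of the parameters.

We first describe the waves. A generic Riemann solution has four states $U_-,U_*,U^*,U_+$ with positive volume and temperature. A 1-rarefaction wave $U^r(x/t)$ joins $U_-$ to $U_*$. A contact discontinuity joins $U_*$ to $U^*$, so $u^*=u_*$ and $p(U^*)=p(U_*)=:p_*$. A 3-shock of speed $\sigma$ and strength $\delta=v_+-v^*>0$ joins $U^*$ to $U_+$. It satisfies the Rankine--Hugoniot conditions and the Lax inequalities $\cs_+<\sigma<\cs^*$.

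Since \eqref{NSFK} is autonomous, we may prescribe the data at a time $T\ge1$, which plays the role of the age of the pattern. Let $w_-=-\cs(U_-)$ and $w_*=-\cs(U_*)$. As in \cite{MN92,HK}, fix $q\ge14$ and let $w$ solve
\[
w_t+ww_x=0,\qquad w(0,x)=\frac{w_*+w_-}2+\frac{w_*-w_-}2K_q\int_0^{\e_Rx}\frac{dz}{(1+z^2)^q},\qquad \e_R:=T^{-2/3},
\]
where $K_q\int_0^\infty(1+z^2)^{-q}dz=1$. The approximate rarefaction wave $U^R(t,x)$, $t\ge T$, is the state on the rarefaction curve through $U_-$ at which $-\cs=w(1+t-T,x-w_*T)$.

Let $\Theta(x/\sqrt t)$ be the self-similar solution of
\begin{equation}\label{diffusion}
\Theta_t=d_*(\ln\Theta)_{xx},\qquad \Theta(-\infty)=\theta_*,\quad\Theta(+\infty)=\theta^*,\qquad d_*=\frac{\alpha p_*}{Rc_p}.
\end{equation}
It exists for all $\theta_*,\theta^*>0$ \cite{AP74,DP77}. The viscous contact wave \cite{HXY08} is
\[
U^C=\Big(\frac{R\Theta}{p_*},\ u_*+\frac{\alpha\Theta_x}{c_p\Theta},\ \Theta\Big).
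\]

By Lemma \ref{lem:profile}, every 3-shock has a traveling wave profile $U^S(x-\sigma t)$, unique up to translation. We choose a translate with $v^S(0)=(v^*+v_+)/2$. Put
\[
\cX^k=H^{k+1}(\R)\times H^k(\R)\times H^k(\R),\qquad \cX=\cX^0 .
\]
Let $\cL:\cX^2\subset\cX\to\cX$ be the linearization of \eqref{NSFK} about $U^S$ in the frame $x-\sigma t$. We call the shock \emph{spectrally stable} if $\cL$ has no eigenvalue $\lambda\ne0$ with $\re\lambda\ge0$.

For a shift $X(t)$ with $X(T)=0$, the superposition wave is
\begin{equation}\label{Ubar}
\bar U(t,x)=U^R(t,x)+U^C(t,x)+U^S(y)-U_*-U^*,\qquad y:=x-\sigma t-X(t).
\end{equation}

\begin{theorem}\label{thm:weak}
Let $\gamma>1$. Fix $U_-$, $U_*$ and a compact set $I\subset(0,\infty)$. There exist $\delta_0,\e_0,T_0>0$ such that the following holds for all $\theta^*\in I$, $0<\delta<\delta_0$ and $T\ge T_0$. If
\begin{equation}\label{data}
\|U_0-\bar U(T,\cdot)\|_{\cX^1}<\e_0,
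\end{equation}
then \eqref{NSFK} has a unique solution on $[T,\infty)$ with $U(T)=U_0$, and there is a Lipschitz shift $X$ such that
\begin{gather}
U-\bar U\in C([T,\infty);\cX^1),\qquad (U-\bar U)_x\in L^2(T,\infty;\cX^1),\qquad \lim_{t\to\infty}\dot X(t)=0,\label{concl1}\\
\lim_{t\to\infty}\sup_{x\in\R}\Big|U(t,x)-\Big(U^r\Big(\frac xt\Big)+U^C(t,x)+U^S(x-\sigma t-X(t))-U_*-U^*\Big)\Big|=0.\label{concl2}
\end{gather}
\end{theorem}

\begin{theorem}\label{thm:strong}
Let $\gamma>1$. Consider any generic Riemann solution, with three waves of arbitrary strength, whose shock is spectrally stable. There exist $\e_0,T_0>0$ such that, for every $T\ge T_0$, condition \eqref{data} implies all the conclusions of Theorem \ref{thm:weak}.
\end{theorem}

\begin{theorem}\label{thm:spectral}
Let $1<\gamma<3$ and $R,\mu>0$, and consider a 3-shock of arbitrary strength. There exists $\alpha_0>0$, and for each $\alpha\in(0,\alpha_0)$ there exists $\kappa_0>0$, such that the shock is spectrally stable for $0<\kappa<\kappa_0$. For these parameters, the conclusion of Theorem \ref{thm:strong} holds for every generic Riemann solution containing this shock.
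\end{theorem}

\begin{remark}
(1) Theorem \ref{thm:weak} covers the data of \cite[Theorem 1.1]{HK}, now for all $\gamma>1$. There the contact wave and the shock have strength less than $\delta_0$, and $\e_R=\delta_0/2$. Take $T=(2/\delta_0)^{3/2}$ and move the origin to $(T,w_*T)$. Then $U^R$ is the wave used in \cite{HK}, and
\[
\|(\bar U-U^R)(T)-(U_+-U_*)\mathbf 1_{x>w_*T}\|_{L^2}+\|(\bar U-U^R)_x(T)\|_{H^1}\le C(\delta_0T^{1/2}+\delta_0^{1/2})\le C\delta_0^{1/4}.
\]
So the initial condition of \cite{HK} implies \eqref{data} when its constants are small. Fixed translations of $U^r$ and $U^C$ do not affect \eqref{concl2}.

(2) Theorem \ref{thm:strong} extends to every Riemann solution without vacuum whose shocks are spectrally stable; see Section \ref{sec:other}.

(3) The perturbation is small, and strong waves start well separated. Outside the range of Theorem \ref{thm:spectral}, we do not decide which strong shocks are spectrally stable.
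\end{remark}

\subsection*{Novelty of the paper}
In \cite{HK}, the condition $\gamma\le2$ gives a lower bound for the heat diffusion on the whole line. We need that bound only on $x\ge\sigma t/2$, where it holds for every $\gamma$.

A strong contact wave produces the term $t^{-1}\int e^{-cx^2/t}|U-\bar U|^2dx$ with a coefficient that is not small, so the Gaussian estimates of \cite{HLM10,KVW25} no longer close the argument. We control pressure and velocity by a transversal weight, in the spirit of Goodman \cite{G86}. We divide the entropy perturbation by a positive solution of the linearization of \eqref{diffusion}, as in the general relative entropy method \cite{MMP05}. Heat conduction couples these modes. We show that the coupling is negligible by a cross functional of Kawashima type \cite{SK85}.

When the shock is also strong, sound is reflected back and forth between it and the contact wave. For inviscid flows such reflections lead to the stability conditions of Schochet \cite{S91} and Lewicka \cite{L01}. We use a nonlinear acoustic energy which the contact wave conserves to leading order. Lemma \ref{lem:kernel} shows that, at low time frequencies, every ideal gas shock absorbs this energy. Spectral stability takes care of the other frequencies, and no Green function bounds are needed. A related comparison with stationary profiles is used for weak shocks in \cite{CW26}.

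Section \ref{sec:prelim} collects the properties of the waves. Section \ref{sec:proof} deduces Theorems \ref{thm:weak} and \ref{thm:strong} from an a priori estimate, which is proved in Sections \ref{sec:energy}--\ref{sec:shock}. Appendix \ref{app} contains the proof of Theorem \ref{thm:spectral}.

\section{Preliminaries}\label{sec:prelim}

We call the setting of Theorem \ref{thm:weak} the \emph{weak case}, and that of Theorem \ref{thm:strong} the \emph{strong case}. Constants never depend on $T$. In the weak case they are also uniform in $\theta^*\in I$ and in small $\delta$.

\subsection{Approximate rarefaction wave}
The following facts are contained in \cite[Lemma 2.2]{HK}, which follows \cite{MN92} and holds for every $\gamma>1$.

\begin{lemma}\label{lem:rare}
The wave $U^R$ is an isentropic solution of the Euler equations, $v^R\le v_*$, and $\|U^R(t)-U^r(\cdot/t)\|_{L^\infty}\to0$. The functions $m^R:=u^R_x\ge0$ and $Q^R:=|U^R_{xx}|+|U^R_{xxx}|+(m^R)^2$ satisfy
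\begin{gather*}
|U^R_t|+|U^R_x|+Q^R\le Cm^R,\qquad \|m^R\|_{L^1}\le C,\\
\|m^R\|_{L^\infty}\le C\min\{T^{-2/3},(1+t-T)^{-1}\},\qquad \|Q^R\|_{L^1}\le C\min\{T^{-2/3},(1+t-T)^{-6/7}\},\\
|U^R-U_*|+m^R\le C(t+|x|)^{-4}\quad\text{for }x\ge w_*t/2.
\end{gather*}
\end{lemma}
The last line is the tail bound $C(1+\e_R|x-w_*(t+1)|)^{-q}$ of \cite{HK}, combined with $\e_R(t+|x|)\ge(t+|x|)^{1/3}$.

\subsection{Viscous contact wave}
Put $\xi=x/\sqrt t$.

\begin{lemma}\label{lem:contact}
There is $\beta>0$ such that $|\Theta^{(k)}(\xi)|\le C_ke^{-4\beta\xi^2}$ for $k\ge1$. The function $h:=1+\xi\Theta'/(2\Theta)$ satisfies
\begin{equation}\label{h}
(\Theta h)_t=d_*h_{xx},\qquad C^{-1}\le h\le C.
\end{equation}
\end{lemma}
\begin{proof}
The function $j=\Theta'/\Theta$ solves $j'=-\xi\Theta j/(2d_*)$. Thus $\Theta$ is monotone and $j(\xi)=j(0)\exp(-\int_0^\xi z\Theta\,dz/(2d_*))$. The relation $\int j=\ln(\theta^*/\theta_*)$ bounds $j(0)$, and the derivative bounds follow.

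For each $\lambda>0$, $\lambda\Theta(\sqrt\lambda\,\xi)$ solves the differential equation in \eqref{diffusion}. Differentiating at $\lambda=1$ gives the equation in \eqref{h}, that is, $d_*h''+\xi(\Theta h)'/2=0$. At a critical point of $h$ this reads $d_*h''=\Theta h(1-h)$, so $h$ has no negative minimum. At a zero minimum $h=h'=0$, which would force $h\equiv0$. Since $h(\pm\infty)=1$, we get $\min h>0$. This is uniform for $\theta^*\in I$: by the derivative bounds, any sequence of profiles has a subsequence converging to a profile, with uniform convergence of $h$.
\end{proof}
We set $m^C:=t^{-1/2}e^{-\beta\xi^2}$.

\subsection{Viscous-dispersive shock wave}
A profile is a traveling wave which tends to $U^*$ at $-\infty$ and to $U_+$ at $+\infty$, with derivatives tending to zero. Integrating the conservation laws gives $u=u^*-\sigma(v-v^*)$, $\Pi=p_*-\sigma^2(v-v^*)$, and
\begin{equation}\label{ode}
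-K[v]+\frac{\mu\sigma v'}v=\Pi-p,\qquad \frac{\alpha\theta'}{v}=-\sigma c_v(\theta-\theta_1),
\end{equation}
where
\[
\theta_1=\theta_0(v)+\frac{\kappa (v')^2}{2c_vv^5},\qquad \theta_0(v)=\theta_++\frac{\Pi^2-p_+^2}{2\sigma^2c_v}.
\]
This is a first-order system for $(v,v',\theta)$.

\begin{lemma}\label{lem:profile}
Both end states are hyperbolic equilibria of \eqref{ode}, and the unstable manifold of $U^*$ is one-dimensional. For every 3-shock there is a profile, unique up to translation. It converges exponentially at $\pm\infty$, with all its derivatives.
\end{lemma}
\begin{proof}
At an end state the characteristic polynomial is
\[
\sum_{k=0}^3a_kz^k=\Big(\frac{\kappa z^2}{v^5}+\frac{\mu\sigma z}v+\sigma^2-\frac pv\Big)\Big(\frac{\alpha z}v+\sigma c_v\Big)-\frac{\sigma Rp}v,\qquad a_0=\sigma c_v(\sigma^2-\cs^2).
\]
At $U_+$ all $a_k$ are positive and $a_1a_2>a_0a_3$, so all roots have negative real part. At $U^*$ we have $a_2,a_3>0>a_0$. So one root is positive, and the other two have positive product and negative sum. The unstable eigenvector has a nonzero $v$-component.

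Since $\sigma>\cs_+$, we have $\min\theta_0\ge\theta_+(1-\frac{\gamma-1}{2\gamma})>0$. By the temperature equation,
\[
\mathcal V:=s+\frac{\alpha\theta'}{\sigma v\theta}=R\ln v+c_v\Big(\ln\theta+\frac{\theta_1}\theta-1\Big)\quad\text{satisfies}\quad
\sigma\mathcal V'=-\frac{\mu\sigma^2(v')^2}{v\theta}-\frac{\alpha(\theta')^2}{v\theta^2}.
\]
Also $\mathcal V\ge s(v,\theta_1)\ge s(v,\theta_0(v))$. Hence $\{\mathcal V\le s(U^*),\,v\ge v^*\}$ is compact in $\{\theta>0\}$, and $\mathcal V\ge s(U^*)$ on $\{v=v^*\}$. On both branches of the unstable manifold $\mathcal V<s(U^*)$, so one stays in $v<v^*$ and the other in $v>v^*$. Equilibria correspond to the zeros $v^*,v_+$ of the quadratic $v\Pi-R\theta_0$. By LaSalle's principle the second branch tends to $U_+$.
\end{proof}

In the strong case we set $m^S:=e^{-c_0|y|}$, with $c_0>0$ smaller than the decay rates of the profile. In the weak case we set $m^S:=v^S_y$ and use the following result.

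\begin{lemma}[{\cite[Theorem 1.1]{H26}}]\label{lem:weakprofile}
For small $\delta$, uniformly for $(v^*,\theta^*)$ in a compact set, $|\sigma-\cs^*|\le C\delta$ and
\begin{gather*}
0<m^S\le C\delta^2e^{-c\delta|y|},\qquad |\pa_y^kU^S|\le C\delta^{k-1}m^S\ \ (1\le k\le4),\qquad \Big|\theta^S_y+\frac{p_*}{c_v}v^S_y\Big|\le C\delta m^S,\\
v^S_y=\Big(\frac{A}{b_*}+O(\delta)\Big)(v_+-v^S)(v^S-v^*),\qquad A=\frac{(\gamma+1)\cs^*}{2v^*},\quad b_*=\frac{\mu R\gamma+\alpha(\gamma-1)^2}{R\gamma v^*}.
\end{gather*}
\end{lemma}
In particular $s^S:=s(U^S)$ satisfies $|s^S_y|\le C\delta m^S$ in the weak case.

\subsection{The superposition wave}
Assume $|\dot X|\le\sigma/4$. With $i,j\in\{R,C,S\}$, define
\begin{gather*}
m=\sum_im^i,\qquad \iota=\sum_im^i|\bar U-U^i|+\sum_{i\ne j}m^im^j,\\
m_2=m^R+m^S+(m^C)^2+\iota,\qquad Q=Q^R+t^{-1}m^C+\iota .
\end{gather*}
For large $T$, and small $\delta$ in the weak case, $\bar v$ and $\bar\theta$ are bounded above and away from zero. The preceding lemmas give
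\begin{equation}\label{barbounds}
|\bar U_x|\le Cm,\qquad |\bar U_t|+|\bar u_x|+|\bar U_{xx}|+|\bar U_{xxx}|+m^2+m|\bar U-U^C|\le Cm_2.
\end{equation}
Apart from the term $\dot XU^S_x$, the wave $\bar U$ solves the first equation of \eqref{NSFK} exactly and the other two up to $O(Q)$. The three parts of $Q$ bound the residual of $U^R$, the residual of $U^C$, and the interactions.

\begin{lemma}\label{lem:residual}
There is a number $\varrho$, independent of $X$, such that on $t\ge T$
\[
\|Q^R\|_{L^{4/3}_tL^1_x}+\|Q-Q^R\|_{L^1_tL^2_x}+\|Q\|_{L^2_tL^2_x}\le\varrho,
\]
and $\varrho\to0$ as $T\to\infty$ (and $\delta\to0$ in the weak case). In the weak case also
\begin{equation}\label{overlap}
\|m^S(\bar U-U^S)\|_{L^\infty}\le C\delta^2(e^{-c\delta t}+t^{-4}).
\end{equation}
\end{lemma}
\begin{proof}
For $Q^R$ use Lemma \ref{lem:rare} and $\|Q^R\|_{L^2}^2\le C\|Q^R\|_{L^1}\|m^R\|_{L^\infty}$. Next, $\|t^{-1}m^C\|_{L^2}\le Ct^{-5/4}$. Outside $w_*t/2\le x\le\sigma t/2$, both $m^C$ and the distance from $U^C$ to its end state are $O(e^{-c(t+|x|)})$. On $x\le\sigma t/2$ we have $y\le-c(t+|x|)$. With the tail bound in Lemma \ref{lem:rare}, this gives $\iota\le C(t+|x|)^{-4}$ in the strong case. In the weak case it gives \eqref{overlap} and
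\[
\iota\le C(t+|x|)^{-4}+C\delta e^{-c\delta(t+|x|)}(\delta+m^R+m^C).
\]
The last term has $L^2$ norm at most $C\delta e^{-c\delta t}(\delta^{1/2}+(1+t-T)^{-1/4})$, whose time integral is $O(\delta^{1/4})$.
\end{proof}

\subsection{Perturbation system}
Put $V=(\phi,\psi,\vt)=U-\bar U$ and $Y=(V,\phi_x)$, so that $\|Y\|_{H^1}\sim\|V\|_{\cX^1}$. A bar denotes evaluation at $\bar U$, and $\|\cdot\|$ is the $L^2(\R)$ norm. With $\gamma'=(\gamma-1)/\gamma$, let
\[
P=p-\bar p,\qquad \fp=\ln\frac p{\bar p},\qquad n=\frac{s-\bar s}{c_p},\qquad\text{so that}\quad \ln\frac v{\bar v}=n-\frac\fp\gamma,\quad \ln\frac\theta{\bar\theta}=n+\gamma'\fp .
\]
For small $V$ we have $|V|\sim|(P,\psi,n)|$. The perturbation satisfies
\begin{equation}\label{pert}
\begin{aligned}
&\phi_t-\psi_x=\dot Xv^S_x,\\
&\psi_t+P_x=\Sigma_x+\dot Xu^S_x+O(Q),\\
&c_v\vt_t+p\psi_x+P\bar u_x=H_x+\mu\Big(\frac{u_x^2}v-\frac{\bar u_x^2}{\bar v}\Big)+c_v\dot X\theta^S_x+O(Q),
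\end{aligned}
\end{equation}
where $\Sigma=\mu(u_x/v-\bar u_x/\bar v)+K[v]-K[\bar v]$ and $H=\alpha(\theta_x/v-\bar\theta_x/\bar v)$. Put $\bar k=\kappa/\bar v^5$ and
\[
r:=m_2|V|+(m+|Y_x|)|Y_x|+|V||Y_{xx}|+Q+|\dot X|m^S.
\]
If $\|Y\|_{L^\infty}$ is small, \eqref{barbounds} gives $|\Sigma|+|H|\le C(|Y_x|+m|V|)$ and
\begin{equation}\label{fluxes}
\begin{aligned}
&\Sigma=\frac\mu v\psi_x+O(|Y_{xx}|+r),&&\Sigma_x=\frac\mu{\bar v}\psi_{xx}-\bar k\phi_{xxx}+O(r),\\
&H=\frac\alpha v\vt_x+O(m|V|),&&H_x=\frac\alpha{\bar v}\vt_{xx}+O(r).
\end{aligned}
\end{equation}

\section{A priori estimate and the proof of Theorems \ref{thm:weak} and \ref{thm:strong}}\label{sec:proof}

\subsection{Construction of the shift and weight function}
In the weak case we follow \cite{KVW25,HK} and set
\begin{equation}\label{shiftW}
a=1+\frac{v^S(y)-v^*}{\sqrt\delta},\qquad \dot X=\frac M\delta\int_\R a\,v^S_x\,(P+\sigma\psi)\,dx .
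\end{equation}
The constant $M$ is fixed in the proof of Lemma \ref{lem:L2}. In the strong case we choose a real $\mathbf e\in C_c^\infty(\R)^3$ with $\int\mathbf e\cdot U^S_y\,dy=1$, and set
\[
a=1,\qquad \dot X=-\ell(V),\qquad \ell(V):=\int_\R\mathbf e(y)\cdot V\,dy .
\]
For a bounded solution $U$, both right-hand sides are bounded and Lipschitz in $X$. So $X$ exists as long as $U$ does. Define
\[
G^C=\int_\R(m^C)^2|V|^2dx,\qquad G^S=\int_\R m^S|V|^2dx .
\]
In both cases $|\dot X|\le C\|V\|_{L^\infty}$ and $\delta|\dot X|^2\le CG^S$.

\subsection{Local existence}
We use \cite[Proposition 3.1]{HK}; see also \cite{CS19}. Let $\underline U$ be smooth and equal to $U_\pm$ for $\pm x\ge1$. Suppose that $U_0-\underline U\in\cX^1$ and that $v_0,\theta_0$ are bounded away from zero. Then \eqref{NSFK} has a unique solution with $U-\underline U\in C_t\cX^1\cap L^2_t\cX^2$, on a time interval whose length depends only on this norm and these lower bounds. The energy identities below are justified in this class by mollification.

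\subsection{A priori estimate}
Consider such a solution on $[T,T_1]$ with
\begin{equation}\label{small}
\sup_{[T,T_1]}\|Y\|_{H^1}\le\e .
\end{equation}
For $T\le t_0\le t_1\le T_1$ put
\[
\cN(t_0,t_1)=\sup_{[t_0,t_1]}\|Y\|_{H^1}^2+\int_{t_0}^{t_1}\big(\|Y_x\|_{H^1}^2+G^C+G^S\big)dt,\qquad \cI(t_0)=\|Y(t_0)\|_{H^1}^2+\varrho^2 .
\]

\begin{proposition}\label{prop:apriori}
There are $\e_1,T_0,C_0>0$, and $\delta_0>0$ in the weak case, such that \eqref{small} with $\e\le\e_1$, $T\ge T_0$ (and $\delta<\delta_0$) implies $\cN(T,T_1)\le C_0\,\cI(T)$.
\end{proposition}

\subsection{Proof of Theorems \ref{thm:weak} and \ref{thm:strong}}
By Lemma \ref{lem:residual} we can decrease $\e_0,\delta_0$ and increase $T_0$ so that \eqref{data} implies $(1+C_0)\cI(T)\le\e_1^2/4$. Proposition \ref{prop:apriori} then improves \eqref{small} from $\e_1$ to $\e_1/2$. By local existence and continuity, the solution is global and $\cN(T,\infty)<\infty$.

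In particular $r\in L^2_tL^2_x$. By \eqref{H1ineq} below with $\zeta=1$, the quantity $\int e_1\,dx\sim\|Y_x\|^2$ has its derivative bounded above by an integrable function. It is itself integrable, so it tends to zero. Hence $\|V\|_{L^\infty}^2\le2\|V\|\|V_x\|\to0$ and $\dot X\to0$. With Lemma \ref{lem:rare} this proves \eqref{concl1} and \eqref{concl2}. \qed

\section{Estimates on the $L^2$ and $H^1$ perturbations}\label{sec:energy}

\subsection{Error terms}
We argue by contradiction, which keeps the bookkeeping short. A \emph{degenerate sequence} is a sequence of solutions satisfying \eqref{small}, with intervals $[t_0,t_1]$, such that $\cN:=\cN(t_0,t_1)>0$ and
\[
T\to\infty,\qquad \e\to0,\qquad \cI(t_0)=o(\cN),\qquad\text{and, in the weak case,}\quad\delta\to0 .
\]
We omit the index of the sequence.

Fix a smooth nondecreasing function $\zeta_*$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $L\ge3$ let $\zeta_\pm(y)=\zeta_*(\ln|y|/\ln L)\mathbf 1_{\pm y>0}$. Then $\zeta_\pm'$ is supported in $L\le\pm y\le L^2$, and
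\begin{equation}\label{cutoff}
\int|\zeta_\pm'|\,dy=1,\qquad |\zeta_\pm^{(k)}|\le\frac{C_k}{|y|\ln L}\quad(k\ge1).
\end{equation}
In the strong case, Hardy's inequality gives
\begin{equation}\label{hardy}
\int_\R\frac{|V|^2}{1+y^2}\,dy\le C(G^S+\|V_x\|^2).
\end{equation}
We work in one of two settings.
\begin{itemize}
\item[(A)] The weak case, or the strong case with $\int_{t_0}^{t_1} G^Sdt=o(\cN)$. Here $\Omega=[t_0,t_1]\times\R$ and $\zeta=1$.
\item[(B)] The strong case, with $L\to\infty$ and $L^2(\e+T^{-1})\to0$. Here $\Omega=\{t_0\le t\le t_1,\ |y|\ge L\}$, and $\zeta=\zeta_+$ or $\zeta=\zeta_-$.
\end{itemize}
Double integrals are over $\Omega$ unless stated otherwise. A function $F$ is \emph{controlled} if $\iint|F|^2=O(\cN)$, \emph{small} if $\iint|F|^2=o(\cN)$, and \emph{negligible} if $\iint|F||V|=o(\cN)$.

\begin{lemma}\label{lem:errors}
Along a degenerate sequence, in either setting:
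\begin{enumerate}
\item $Y_x$, $Y_{xx}$ and $mV$ are controlled, even on the whole line.
\item $r$, $\zeta'V$, and $V$ times a controlled function are small.
\item The following are negligible: a product of two controlled functions; $m$ times a small function; $m_2$ times a controlled function; $Q$; and $(|V|+|\dot X|)s^S_x$. In the strong case $(|V|+|\dot X|)m^S$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\int\|m^R\|_{L^\infty}^2dt\to0$, $m^C\le T^{-1/2}$, $\iota\le Q$ and $\varrho^2=o(\cN)$. Moreover $\|V\|_{L^\infty}\le C\e$ and $\iint|Y_x|^4\le C\e^2\cN$. Since $\|V\|_{L^4_tL^\infty_x}^2\le C\cN$, Lemma \ref{lem:residual} gives $\iint Q|V|\le C\varrho\cN^{1/2}$.

It remains to treat the terms containing $m^S$. In the weak case use $m^S\le C\delta^2$, $\int m^S=\delta$, $\delta|\dot X|^2\le CG^S$ and $|s^S_x|\le C\delta m^S$. In (B) use \eqref{hardy} and $\sup_{|y|\ge L}(1+y^2)m^S\to0$. In the strong case of (A), interpolation on unit intervals gives $\|m^SY_x\|^2\le\nu\|Y_{xx}\|^2+C_\nu G^S$ for every $\nu>0$. All the claims now follow from the Cauchy--Schwarz inequality.
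\end{proof}

We record the equation for $n$. Since $U^R$ is isentropic and $U^C$ has constant pressure,
\begin{equation}\label{sbar}
\bar v_t=m^R+u^C_x-(\sigma+\dot X)v^S_x,\qquad \bar s_t=\frac{c_p\Theta_t}\Theta+O(\iota+|s^S_x|),\qquad |u^C_x|+|\Theta_t|\le C(m^C)^2.
\end{equation}
We have $\theta s_t=\alpha(\theta_x/v)_x+\mu u_x^2/v$. The same equation holds for $\bar U$ up to $O(Q+|\dot X||s^S_x|)$. Subtracting, we obtain
\begin{equation}\label{neq}
c_p\theta n_t=H_x-\frac{c_p\Theta_t}{\Theta}\vt+\text{negligible},\qquad n_t=O(|Y_{xx}|+r).
\end{equation}

\subsection{High-order estimates}

\begin{lemma}\label{lem:H1}
In either setting, $\sup_t\int\zeta|Y_x|^2dx+\iint\zeta|Y_{xx}|^2=o(\cN)$.
\end{lemma}
\begin{proof}
Differentiating \eqref{pert} and using \eqref{fluxes}, we get $\phi_{xt}=\psi_{xx}+\dot Xv^S_{xx}$ and
\begin{align*}
\psi_{xt}-\frac{\bar p}{\bar v}\phi_{xx}+\frac R{\bar v}\vt_{xx}&=\Big(\frac\mu{\bar v}\psi_{xx}-\bar k\phi_{xxx}+O(r)\Big)_x+O(r),\\
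c_v\vt_{xt}+\bar p\psi_{xx}&=\Big(\frac\alpha{\bar v}\vt_{xx}+O(r)\Big)_x+O(r).
\end{align*}
Let
\[
e_1=\frac12\Big(\frac{\bar p}{\bar v}\phi_x^2+\psi_x^2+\frac{c_v}{\bar\theta}\vt_x^2+\bar k\phi_{xx}^2\Big)-\eta_0\psi_x\phi_{xx},
\]
and compute $\frac d{dt}\int\zeta e_1$. The first-order terms without $\eta_0$ add up to $\frac{\bar p}{\bar v}(\phi_x\psi_x)_x-\frac R{\bar v}(\psi_x\vt_x)_x$. After integration by parts, the two terms $\pm\bar k\phi_{xxx}\psi_{xx}$ cancel, and the dissipation density is
\[
\frac\mu{\bar v}\psi_{xx}^2+\frac{\alpha}{\bar v\bar\theta}\vt_{xx}^2+\eta_0\Big(\frac{\bar p}{\bar v}\phi_{xx}^2+\bar k\phi_{xxx}^2-\frac R{\bar v}\phi_{xx}\vt_{xx}-\frac\mu{\bar v}\phi_{xxx}\psi_{xx}-\psi_{xx}^2\Big).
\]
For a small fixed $\eta_0>0$ this is at least $c|Y_{xx}|^2$, and $e_1\sim|Y_x|^2$. A derivative falling on a coefficient produces a factor $m|Y_x|\le r$. Therefore
\begin{equation}\label{H1ineq}
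\frac d{dt}\int\zeta e_1\,dx+c\int\zeta|Y_{xx}|^2dx\le C\int\big(\zeta r+|\zeta'|(|Y_x|+r)\big)(|Y_x|+|Y_{xx}|)\,dx .
\end{equation}
This inequality uses only \eqref{small}. Integrate it and apply Lemma \ref{lem:errors}.
\end{proof}

\subsection{Weighted relative entropy estimate}

\begin{lemma}\label{lem:L2}
In setting (A), no degenerate sequence satisfies $\int_{t_0}^{t_1}G^Cdt=o(\cN)$.
\end{lemma}
\begin{proof}
Suppose that one does. Then $mV$ is small, and so is $Y_{xx}$ by Lemma \ref{lem:H1}.

\smallskip\noindent$\bullet$ Step 1 (The identity). Let $\mathcal E=\frac12\psi^2+c_v\vt+\bar p\phi-c_p\bar\theta n\sim|V|^2$. Let $p(U|\bar U)$ and $\theta(U|\bar U)$ be the remainders of the first-order Taylor expansions of $p$ and $\theta$ at $\bar U$, in the variables $(v,s)$. Since $p$ is convex in $(v,s)$, $p(U|\bar U)\ge0$. From $c_v\,d\theta=\theta\,ds-p\,dv$ we get
\[
\mathcal E_t=\psi\psi_t-Pv_t+\vt s_t+\bar p_t\phi-c_p\bar\theta_tn .
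\]
With $\theta_v=-p_s$ and \eqref{pert}, this becomes
\[
\mathcal E_t+(P\psi)_x=\psi\Sigma_x+c_p\vt n_t-\bar v_t\,p(U|\bar U)+\bar s_t\,\theta(U|\bar U)-\dot Xv^S_x(P+\sigma\psi)+O(Q|V|).
\]
Multiply by $a$ and integrate over $[t_0,t]\times\R$, where $t\le t_1$. The function $a_xV$ is small. By \eqref{fluxes} and \eqref{neq}, the first two terms on the right contribute $-\int_{t_0}^tD+o(\cN)$, where
\[
D=\int_\R a\Big(\frac\mu v\psi_x^2+\frac\alpha{v\theta}\vt_x^2\Big)dx .
\]
By \eqref{sbar}, the terms with $\bar s_t$ and $u^C_x$ contribute $o(\cN)$, and the term with $m^R$ is nonpositive. In the strong case the shock terms are negligible, so
\begin{equation}\label{L2goal}
\sup_t\|V\|^2+\int_{t_0}^{t_1}(D+G^S)\,dt=o(\cN).
\end{equation}

\smallskip\noindent$\bullet$ Step 2 (The weak shock). We prove \eqref{L2goal} in the weak case by the $a$-contraction argument of \cite{KVW25,HK}, restricted to $x\ge\sigma t/2$. First,
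\begin{equation}\label{freeze}
\delta^{-1/2}\iint m^S\big(|V|+|\dot X|+\delta+|\bar U-U^S|\big)|V|^2=o(\cN).
\end{equation}
Indeed, $\delta^{-1/2}\int m^S|V|^3\le\|V\|_{L^\infty}^2(G^S)^{1/2}\le2\e\|V_x\|(G^S)^{1/2}$ and $\delta^{-1/2}|\dot X|\le C\delta^{-1}(G^S)^{1/2}\le C\e$, and the last term is handled by \eqref{overlap}. So we may freeze the coefficients of the shock terms at $U^*$. Since $a_x=\delta^{-1/2}m^S$ and $a_t=-(\sigma+\dot X)a_x$, \eqref{shiftW} yields
\begin{equation}\label{acontr}
\int a\mathcal E(t)\,dx+\int_{t_0}^t\Big(D+\frac\delta M\dot X^2+\int m^S\big(\delta^{-1/2}\mathfrak G(V)-\mathfrak B(V)\big)dx\Big)\le o(\cN).
\end{equation}
Here $\mathfrak G$ and $\mathfrak B$ are the quadratic parts at $U^*$ of $\cs^*\mathcal E-P\psi$ and $\cs^*p(U|\bar U)$. With $P$ and $n$ linearized at $U^*$,
\[
\mathfrak G=\frac{\cs^*}2\Big(\psi-\frac P{\cs^*}\Big)^2+\frac{\cs^*c_p\theta^*}2n^2 .
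\]
Its kernel is spanned by $\mathbf r=(-1/\cs^*,1,r_3)$, where $r_3=(\gamma-1)\theta^*/(v^*\cs^*)$. Also $\mathfrak B(\mathbf r)=A$ and $\mu+\alpha r_3^2/\theta^*=v^*b_*$. Write $V=g\mathbf r+V^\perp$ with $g=(\mu\psi+\alpha r_3\vt/\theta^*)/(v^*b_*)$. Then
\[
\mathfrak G(V)\ge c|V^\perp|^2,\qquad \mathfrak B(V)\le\tfrac54Ag^2+C|V^\perp|^2,\qquad b_*g_x^2\le\frac\mu{v^*}\psi_x^2+\frac\alpha{v^*\theta^*}\vt_x^2 .
\]

Let $\tilde g(t,x)=g(t,\max\{x,\sigma t/2\})$. On $x\ge\sigma t/2$ we have $U=U^*+o(1)$, so $D\ge(1-o(1))b_*\|\tilde g_x\|^2$. We use the Poincar\'e inequality \cite[Lemma 2.9]{KV21},
\[
\int_0^1F^2dz-\Big(\int_0^1F\,dz\Big)^2\le\frac12\int_0^1z(1-z)F_z^2\,dz,
\]
in the variable $z=(v^S-v^*)/\delta$. By Lemma \ref{lem:weakprofile} it gives
\[
D\ge(2A-o(1))\Big(\int m^S\tilde g^2dx-\frac1\delta\Big(\int m^S\tilde g\,dx\Big)^2\Big).
\]
We may replace $\tilde g$ by $g$ here at the cost of $o(\cN)$ after time integration, because $\int m^S|g-\tilde g|^2dx\le C\delta e^{-c\delta t}\|V\|\|V_x\|$ has time integral $O(\delta^{1/2})\cN$. The linear part of $P+\cs^*\psi$ at $U^*$ is $2\cs^*g+O(|V^\perp|)$. By \eqref{shiftW} and \eqref{freeze}, up to a term with time integral $o(\cN)$,
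\[
\frac1\delta\Big(\int m^Sg\,dx\Big)^2\le\frac{C_*\delta}{M^2}\dot X^2+C\int m^S|V^\perp|^2dx,
\]
with $C_*$ independent of $M$. Fix $M=2AC_*$ and apply these bounds to $\frac34D$ in \eqref{acontr}. Since $\frac32A>\frac54A$ and $\delta^{-1/2}\to\infty$, we obtain \eqref{L2goal}.

\smallskip\noindent$\bullet$ Step 3 (Conclusion). The second equation of \eqref{pert} now reads $(p/v)\phi_x=\psi_t+\text{small}$. Multiply it by $\phi_x$. We have $\iint\psi_t\phi_x=\int\psi\phi_x\,dx\big|_{t_0}^{t_1}+\iint\psi_x\phi_t=o(\cN)$, so $\phi_x$ is small. With \eqref{L2goal} and Lemma \ref{lem:H1} we reach the contradiction $\cN=o(\cN)$.
\end{proof}

In the strong case, Lemma \ref{lem:L2} says that for $T$ large and $\e$ small, on every subinterval,
\begin{equation}\label{basic}
\cN(t_0,t_1)\le C\Big(\cI(t_0)+\int_{t_0}^{t_1}(G^C+G^S)\,dt\Big).
\end{equation}

\section{Estimates on the acoustic and entropy perturbations}\label{sec:modes}

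In this section we consider a degenerate sequence, either in the weak case with $\zeta=1$ or in setting (B). In both situations $m\to0$ uniformly on $\Omega$. In (B) we put $J_\pm=\iint|\zeta_\pm'||V|^2$.

\subsection{Sound waves cross the contact wave}

\begin{lemma}\label{lem:cross}
The functions $mP$ and $m\psi$ are small.
\end{lemma}
\begin{proof}
The pressure satisfies $p_t+\cs^2u_x=(\gamma-1)\theta s_t/v$. Hence
\[
P_t+\bar\cs^2\psi_x=\Big(\frac{(\gamma-1)H}v\Big)_x+O\big((|V|+|V_x|+m)|V_x|+m_2|V|+Q+|\dot X|m^S\big).
\]
Let $\omega=t^{-1/3}\exp(\Lambda\int_{-\infty}^\xi e^{-\beta z^2}dz)$. Then $\omega_x=\Lambda m^C\omega$ and $|\omega_t|\le Ct^{-4/3}$. For a large fixed $\Lambda$, also $(\omega\bar\cs^2)_x\ge\omega(m^C-Cm_2)$. The principal terms in $\frac d{dt}\int\omega P\psi$ are $\frac12\int(\omega_xP^2+(\omega\bar\cs^2)_x\psi^2)$. Integrating the terms with $\Sigma$ and $H$ by parts, we find
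\begin{align*}
ct^{-1/3}\int m^C(P^2+\psi^2)\,dx\le{}&\frac d{dt}\int\omega P\psi\,dx+Ct^{-4/3}\|V\|^2\\
&+Ct^{-1/3}\int\Big(|Y_x|^2+m_2|V|^2+|V|^2|V_x|+(Q+|\dot X|m^S)|V|\Big)dx .
\end{align*}
The right-hand side has time integral $O(\cN)$. Here we use $\int t^{-1/3}\|m^R\|_{L^\infty}dt\le C$ and
\[
t^{-1/3}\int|V|^2|V_x|\,dx\le Ct^{-1/3}\|V\|^{3/2}\|V_x\|^{3/2}\le C\e\big(t^{-4/3}\|V\|^2+\|V_x\|^2\big).
\]
Since $(m^C)^2\le T^{-1/6}t^{-1/3}m^C$, the function $m^C(P,\psi)$ is small. So is $(m^R+m^S)V$, by Lemma \ref{lem:errors}.
\end{proof}

Since $\theta_x/v=p(\ln\theta)_x/R$, we have $H=\frac\alpha R(p(n+\gamma'\fp)_x+P(\ln\bar\theta)_x)$. Lemma \ref{lem:cross} gives
\begin{equation}\label{Hform}
H=\frac\alpha R(\bar pn_x+\gamma'P_x)+\text{small}.
\end{equation}
Multiply \eqref{neq} by $\Theta/(c_p\theta)$. We have $\vt/\theta=n+O(|P|+|V|^2)$, and $\Theta_t(|P|+|V|^2)$ is negligible. By \eqref{barbounds}, $(\Theta/\theta)_x$ is $O(m_2)$ plus a controlled function, so $(\Theta/\theta)_xH$ is negligible. Therefore
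\begin{equation}\label{thermal}
(\Theta n)_t=\Big(d_*\chi\Big(n_x+\frac{\gamma'P_x}{\bar p}\Big)+\text{small}\Big)_x+\text{negligible},\qquad \chi:=\frac{v^C}{\bar v},\qquad m|\chi-1|\le Cm_2 .
\end{equation}

Call a function $b$ \emph{admissible} if $|b|\le C$, $|b_x|\le Cm$ and $|b_t|\le Cm_2$. Smooth functions of $\bar U$, $U^R$, $\Theta$ and $h$ are admissible. The next lemma removes the coupling in \eqref{Hform}.

\begin{lemma}\label{lem:decouple}
If $b_1$ and $b_2$ are admissible, then $\iint\zeta b_1P_x(b_2n)_x=o(\cN)$.
\end{lemma}
\begin{proof}
Put $B=\zeta b_1$ and $g=b_2n$. Then $g_x$ is controlled, while $g_t$ and $P_x+\psi_t$ are $O(|Y_{xx}|+r)$. By Lemma \ref{lem:H1} it suffices to estimate
\[
\iint B\psi_tg_x=\int B\psi g_x\,dx\Big|_{t_0}^{t_1}+\iint\big(B\psi_xg_t+B_x\psi g_t-B_t\psi g_x\big).
\]
The boundary terms are at most $C\|\psi\|(\|\zeta V_x\|+\|\zeta m\|_{L^\infty}\|V\|)$. They and the term $B\psi_xg_t$ contribute $o(\cN)$ by Lemma \ref{lem:H1}. Finally, $B_x\psi$ and $B_t\psi$ are small by Lemmas \ref{lem:errors} and \ref{lem:cross}.
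\end{proof}

\subsection{The entropy perturbation}

\begin{lemma}\label{lem:entropy}
In the weak case, $\int_{t_0}^{t_1}G^Cdt=o(\cN)$. In setting (B),
\[
\int_{t_0}^{t_1}G^Cdt\le CJ_-+o(\cN),\qquad \iint\zeta_\pm m^Rn^2=o(\cN),\qquad \iint\zeta_+'n^2=o(\cN).
\]
\end{lemma}
\begin{proof}
Put $f=n/h$. By \eqref{h}, $2f(\Theta n)_t=(\Theta hf^2)_t+d_*h_{xx}f^2$. Let $b\ge0$ be admissible, multiply \eqref{thermal} by $2\zeta bf$, and integrate. The term with $P_x$ is $o(\cN)$ by Lemma \ref{lem:decouple} with $b_1=\chi/\bar p$ and $b_2=b/h$. Up to $o(\cN)$, the right-hand side is then
\[
-2d_*\iint\zeta\chi(bf)_x(hf)_x=-2d_*\iint\zeta\chi\big(bhf_x^2+(bh)_xff_x+b_xh_xf^2\big).
\]
In the last two terms we may replace $\chi$ by $1$, because $m|\chi-1|\le Cm_2$. Integrating by parts and using $(bh)_{xx}-2b_xh_x-bh_{xx}=b_{xx}h$, we obtain
\begin{equation}\label{GRE}
2d_*\iint\zeta\chi bhf_x^2\le\iint\big(\zeta_tb\,\Theta+\zeta(\Theta b_t+d_*b_{xx})\big)hf^2+o(\cN).
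\end{equation}
We have dropped the nonnegative term at $t_1$; the term at $t_0$ is $o(\cN)$. Note that $\zeta_t=-(\sigma+\dot X)\zeta'$.

The choice $b=1$, $\zeta=\zeta_+$ gives the last claim. Next take $b=v_*-v^R$. Then $b_t=-m^R$ and $|b_{xx}|\le Q$. On the support of $\zeta'$ we have $b\le CT^{-4}$, while $J_\pm\le CL^2\cN$ by \eqref{hardy}. This gives the claim on $m^Rn^2$.

Finally take $\zeta=1$ or $\zeta=\zeta_-$. Let $b=b(\xi)$ be smooth and nondecreasing, equal to $1$ for $\xi\le\xi_0$ and to $2$ for $\xi\ge\xi_0+1$. Then $(\Theta b_t+d_*b_{xx})h=t^{-1}g_1(\xi)$, where $g_1=h(d_*b''-\xi\Theta b'/2)$ has compact support. For a large fixed $\xi_0$,
\[
\int g_1\,d\xi=-\int b'\Big(d_*h'+\frac{\xi\Theta h}2\Big)d\xi\le-1 .
\]
On $x\le\sigma t/2$ we have $\zeta=1$ and $|f(t,x)-f(t,0)|^2\le|x|\int_{x\le\sigma t/2}f_x^2$. Comparing $f$ with $f(t,0)$ in both weighted integrals gives
\[
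\frac1t\int g_1f^2dx\le-c\int_{x\le\sigma t/2}(m^C)^2f^2dx+C\int_{x\le\sigma t/2}f_x^2\,dx .
\]
Now add a large constant to $b$. This does not change $g_1$, and the left-hand side of \eqref{GRE} absorbs the last integral. On $x\ge\sigma t/2$ we have $m^C\le e^{-ct}$. So the entropy part of $\int G^Cdt$ is at most $C\iint|\zeta'||V|^2+o(\cN)$. The part with $(P,\psi)$ is $o(\cN)$ by the proof of Lemma \ref{lem:cross}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori} in the weak case]
If the proposition were false, there would be a degenerate sequence with $[t_0,t_1]=[T,T_1]$. Lemma \ref{lem:entropy} would then contradict Lemma \ref{lem:L2}.
\end{proof}

\subsection{The acoustic energy}
With $P$ linearized at $U^*$, define the quadratic form
\[
\mathfrak F(V)=P\psi-\frac\sigma2\Big(\psi^2+\frac{P^2}{(\cs^*)^2}\Big).
\]
It is the flux of acoustic energy into the shock from behind.

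\begin{lemma}\label{lem:acoustic}
In setting (B), $J_+=o(\cN)$ and $\iint|\zeta_-'|\,\mathfrak F(V)\le o(\cN)$.
\end{lemma}
\begin{proof}
Let $\mathcal A=\frac12\psi^2+\mathcal W$, where
\[
\mathcal W=c_v\theta+\bar pv-c_p\theta e^{-\gamma'\fp}=\frac{P^2}{2\bar\cs^2}\big(1+O(|V|)\big).
\]
The quantity $\theta e^{-\gamma'\fp}$ is the temperature at pressure $\bar p$ and entropy $s$. So, as a function of $(v,s,\bar p)$, $\mathcal W$ has the partial derivatives $-P$, $\theta(1-e^{-\gamma'\fp})$ and $v(1-e^{\fp/\gamma})$. Using \eqref{pert} and $\bar p_t=-\gamma\bar p\bar v_t/\bar v+\bar p\bar s_t/c_v$, we get
\[
\mathcal A_t+(P\psi)_x=\psi\Sigma_x+(1-e^{-\gamma'\fp})c_p\theta n_t+\bar p\,\bar v_t\,\mathcal R+O\big(|\bar s_t|P^2+(Q+|\dot X|m^S)|V|\big),
\]
where
\[
\mathcal R=1-e^{\fp}+\gamma e^n(1-e^{-\fp/\gamma})=-\frac{\gamma+1}{2\gamma}\fp^2+O(|\fp||n|+|\fp|^3).
\]
Multiply by $\zeta$ and integrate. We have $\mathcal R\le Cn^2$ and $|\mathcal R|\le C|P||V|$. By \eqref{sbar} and Lemmas \ref{lem:cross} and \ref{lem:entropy}, the last two terms contribute at most $o(\cN)$. By \eqref{fluxes}, \eqref{neq}, \eqref{Hform} and Lemma \ref{lem:H1}, the first two contribute
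\[
-\iint\zeta\Big(\frac\mu v\psi_x^2+\frac{\alpha\gamma'}RP_x\Big(n_x+\frac{\gamma'P_x}{\bar p}\Big)\Big)+o(\cN),
\]
which is at most $o(\cN)$ by Lemma \ref{lem:decouple}. Since $\mathcal A\ge0$, we conclude that
\[
\iint\zeta'\big((\sigma+\dot X)\mathcal A-P\psi\big)\le o(\cN).
\]
On the support of $\zeta'$ we may drop $\dot X$ and replace the integrand by its quadratic part at $U_+$ or $U^*$. The error is at most $C(\e+e^{-c_0L}+T^{-4})L^2\cN=o(\cN)$. For $\zeta_-$ this is the second claim. For $\zeta_+$ the form is positive definite in $(P,\psi)$, because $\sigma>\cs_+$. With Lemma \ref{lem:entropy} we get $J_+=o(\cN)$.
\end{proof}

\section{Estimate near a strong shock}\label{sec:shock}

We now consider the strong case, in the variables $(t,y)$. Put $\tL W=\cL W-\ell(W)U^S_y$.

\subsection{The linearized operator}

\begin{lemma}\label{lem:semigroup}
The operator $\tL$ generates an analytic semigroup on $\cX$, and its spectrum lies in $\{\re\lambda<0\}\cup\{0\}$. Consequently, for every $\eta>0$,
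\[
\|e^{t\tL}\|\le C_\eta e^{\eta t},\qquad \|(i\tau-\tL)^{-1}\|\le C_\eta|\tau|^{-1}\quad(\tau\in\R,\ |\tau|\ge\eta).
\]
\end{lemma}
\begin{proof}
Give $\cX$ the equivalent squared norm $\int(|W|^2+k|\phi'|^2-2\eta_0\re\psi\overline{\phi'})$, where $W=(\phi,\psi,\vt)$ and $k=\kappa/(v^S)^5$. The top-order part of $-\re(\tL W,W)$ is
\[
\int\Big(\Big(\frac\mu{v^S}-\eta_0\Big)|\psi'|^2+\frac{\alpha}{c_vv^S}|\vt'|^2+\eta_0k|\phi''|^2-\frac{\eta_0\mu}{v^S}\re\psi'\overline{\phi''}\Big)dy .
\]
For small $\eta_0$ it follows that $-\re(\tL W,W)\ge c\|W\|_{\cX^1}^2-C\|W\|_\cX^2$. The form is bounded on $\cX^1$, and the equations show that the associated operator has domain $\cX^2$. So $\tL$ generates an analytic semigroup.

Let $\re\lambda\ge0$, $\lambda\ne0$. Suppose that $e^{izy}(\phi,\psi,\vt)$, $z\in\R$, solves the eigenvalue equation with coefficients frozen at an end state. Then
\[
\re\lambda\Big(\Big(\frac pv+kz^2\Big)|\phi|^2+|\psi|^2+\frac{c_v}\theta|\vt|^2\Big)+z^2\Big(\frac\mu v|\psi|^2+\frac\alpha{v\theta}|\vt|^2\Big)=0 .
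\]
If $z\ne0$, then $\psi=\vt=0$, and the momentum equation gives $\phi=0$. If $z=0$, the solution vanishes because $\lambda\neq0$. So the first-order form of the eigenvalue equation is hyperbolic at $\pm\infty$, and $\lambda-\cL$ is Fredholm \cite[Chapter 3]{KP13}. The same holds for its rank-one perturbation $\lambda-\tL$. The index is zero, since the set of these $\lambda$ is connected and contains large real numbers.

If $\tL W=\lambda W$, then $W+\lambda^{-1}\ell(W)U^S_y$ lies in the kernel of $\lambda-\cL$, because $\cL U^S_y=0$. By spectral stability it vanishes. Applying $\ell$ gives $(1+\lambda^{-1})\ell(W)=0$, so $W=0$.
\end{proof}

Let $\cH$ be the Hilbert space with norm $\|W\|_\cH^2=\int(m^S|W|^2+|W_y|^2)dy$. Let $\cK$ consist of the $W\in\cH$ with $\tL W=0$ in distributions. We extend real quadratic forms to Hermitian forms.

\begin{lemma}\label{lem:kernel}
Every $W\in\cK$ has limits $W_\pm$ at $\pm\infty$, and $\cK$ is finite-dimensional. If $W\ne0$ and $W_+=0$, then $\mathfrak F(W_-)>0$.
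\end{lemma}
\begin{proof}
Elements of $\cK$ solve an ordinary differential system, so they are smooth. Let $d\cC$ and $d\cJ$ denote the linearizations at $U^S$. The conservation form gives
\begin{equation}\label{lincons}
d\cC(\cL W)=(\sigma\,d\cC\,W-d\cJ\,W)_y .
\end{equation}
Since $\cL W=\ell(W)U^S_y$, we get
\begin{equation}\label{integrated}
\sigma\,d\cC\,W-d\cJ\,W=\ell(W)\,\cC[U^S]+\text{const}.
\end{equation}
After eliminating $\psi$, this is the variational system of \eqref{ode} for $(\phi,\phi',\vt)$, with a forcing term that has limits at $\pm\infty$. The solution grows at most polynomially, because $W\in\cH$. The limiting matrices are hyperbolic by Lemma \ref{lem:profile}. So $W$ has limits and its derivatives tend to zero. By \eqref{integrated}, $W_\pm$ satisfy the linearized Rankine--Hugoniot conditions, with speed variation $-\ell(W)$.

If $W_+=W_-=0$, then $\ell(W)=0$ and the constant in \eqref{integrated} vanishes. The unstable manifold of $U^*$ is one-dimensional, so $W$ is a multiple of $U^S_y$, and $\ell(W)=0$ gives $W=0$. Thus $W\mapsto(W_-,W_+)$ is injective.

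Let $W\ne0$ and $W_+=0$, and write $W_-=(\phi,\psi,\vt)\ne0$. With $U_+$ fixed, the Rankine--Hugoniot conditions read
\[
u-u_+=\sigma(v_+-v),\qquad p-p_+=\sigma^2(v_+-v),\qquad v=v_+\frac{(\gamma-1)p+(\gamma+1)p_+}{(\gamma+1)p+(\gamma-1)p_+}.
\]
Put $z=p_+/p_*\in(0,1)$ and $\varkappa=2\gamma z/(\gamma+1+(\gamma-1)z)\in(z,1)$. Linearizing at $U^*$ gives $\sigma^2\phi=-\varkappa P$ and $2\sigma\psi=(1+\varkappa)P$. Hence $P\neq0$ and
\[
\mathfrak F(W_-)=\frac{|P|^2}{8\sigma}\Big((1+\varkappa)(3-\varkappa)-\frac{4\sigma^2}{(\cs^*)^2}\Big).
\]
The same conditions give $2\sigma^2/(\cs^*)^2=1+z-(1-z)/\gamma<1+\varkappa$. Since $3-\varkappa>2$, we conclude that $\mathfrak F(W_-)>0$.
\end{proof}

By Lemma \ref{lem:kernel} and compactness of the unit sphere of $\cK$, there are $\Lambda_1,c_1>0$ such that
\[
\mathfrak F(W_-)+\Lambda_1|W_+|^2-c_1\Big(\int m^S|W|^2dy+|W_-|^2\Big)
\]
is positive definite on $\cK$. On $\cK$ this form is the limit, as $L\to\infty$, of
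\[
\cQ_L(W)=\int\Big(|\zeta_-'|\,\mathfrak F(W)+\Lambda_1\zeta_+'|W|^2-c_1(m^S+|\zeta_-'|)|W|^2\Big)dy .
\]
So there is $L_0$ such that $\cQ_L\ge0$ on $\cK$ for $L\ge L_0$.

\begin{lemma}\label{lem:frequency}
For $L\ge L_0$ and $\nu>0$ there is $C_{L,\nu}$ such that, for all $\tau\in\R$ and $W\in\cX^2$,
\[
\cQ_L(W)\ge-\nu\|W\|_\cH^2-\frac{C_{L,\nu}}{1+\tau^2}\|(i\tau-\tL)W\|_\cX^2 .
\]
\end{lemma}
\begin{proof}
Otherwise there are $\tau_j$ and $W_j$ with $\|W_j\|_\cH=1$, $\cQ_L(W_j)\le-\nu$ and $\|(i\tau_j-\tL)W_j\|_\cX=o(1+|\tau_j|)$. Along a subsequence $W_j\rightharpoonup W$ in $\cH$. By \eqref{hardy} and Rellich's theorem $\cQ_L$ is weakly sequentially continuous, so $\cQ_L(W)\le-\nu$. If $\tau_j\to0$ along a subsequence, then $W\in\cK$. If not, Lemma \ref{lem:semigroup} gives $W_j\to0$ in $\cX$, so $W=0$. In both cases $\cQ_L(W)\ge0$, a contradiction.
\end{proof}

\subsection{Localization}
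Let $\zeta_0=1-\zeta_+-\zeta_-$, with $L$ replaced by a large number $N$. Then $\zeta_0=1$ on $|y|\le N$, which contains the support of $\mathbf e$, and $\zeta_0=0$ on $|y|\ge N^2$. The function $W=\zeta_0V$ solves $W_t=\tL W+F$, where
\[
F=[\zeta_0,\cL]V+(\zeta_0-1)\dot XU^S_y+\zeta_0(\dot XV_y+F_1).
\]
The first component of $F_1$ is zero. For $T$ large depending on $N$, on $|y|\le N^2$,
\[
|F_1|\le C(|V|+T^{-4})(|V|+|Y_x|+|Y_{xx}|)+C|Y_x|^2+CQ .
\]
By \eqref{cutoff} and \eqref{hardy},
\begin{equation}\label{F}
\int_{t_0}^{t_1}\Big(\|F\|_\cX^2+\int m^S(1-\zeta_0^2)|V|^2dy\Big)dt\le\Big(\frac C{\ln^2N}+C_N(\e+T^{-1})\Big)\cN(t_0,t_1)+C\varrho^2,
\end{equation}
and $\int_{t_0}^{t_1}\|W\|_\cH^2dt\le C\cN(t_0,t_1)$, with $C$ independent of $N$.

\begin{lemma}\label{lem:terminal}
There is $C_1$ such that, for $T$ large and $\e$ small,
\begin{equation}\label{terminal}
\cN(T,t)\le C_1\big(\cI(T)+G^S(t)\big),\qquad T\le t\le T_1 .
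\end{equation}
\end{lemma}
\begin{proof}
Otherwise there is a degenerate sequence with $G^S(t_1)=o(\cN)$. Fix $L\ge L_0$, $\nu>0$ and $N\ge L^2$. Extend $W$ and $F$ by zero outside $[t_0,t_1]$ and take the Fourier transform in time:
\[
(i\tau-\tL)\widehat W=\widehat F+e^{-i\tau t_0}W(t_0)-e^{-i\tau t_1}W(t_1).
\]
By Lemma \ref{lem:frequency} and Plancherel's theorem,
\[
\int_{t_0}^{t_1}\cQ_L(W)\,dt\ge-C\nu\cN-C_{L,\nu}\Big(\int_{t_0}^{t_1}\|F\|_\cX^2dt+\|W(t_0)\|_\cX^2+\|W(t_1)\|_\cX^2\Big).
\]
Both boundary terms are $o(\cN)$, since $\|W(t_1)\|_\cX^2\le C_NG^S(t_1)^{1/2}\cN^{1/2}$ by interpolation. Divide by $\cN$ and use \eqref{F}. Pass to the limit along the sequence, then let $N\to\infty$, and then $\nu\to0$. This gives
\[
\liminf\frac1\cN\int_{t_0}^{t_1}\cQ_L(V)\,dt\ge0\qquad\text{for each }L\ge L_0 .
\]
By a diagonal argument we can let $L\to\infty$ along the sequence so slowly that this remains true and setting (B) applies. Lemma \ref{lem:acoustic} then yields
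\[
c_1\Big(\int_{t_0}^{t_1}G^Sdt+J_-\Big)\le\iint|\zeta_-'|\,\mathfrak F(V)+\Lambda_1J_++o(\cN)\le o(\cN).
\]
By Lemma \ref{lem:entropy}, also $\int G^Cdt=o(\cN)$. This contradicts Lemma \ref{lem:L2}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:apriori} in the strong case}
By \eqref{terminal}, $\cN$ can be large only if it grows at a definite exponential rate. We show that Lemma \ref{lem:semigroup} forbids this.

Fix $\eta=1/(2C_1)$. Let $\tau\ge1$ and $t_1-t_0\le\tau$. Duhamel's formula and $\|e^{t\tL}\|\le Ce^{\eta t/4}$ give
\[
\int_{t_0}^{t_1}\|W\|_\cX^2dt\le Ce^{\eta\tau}\Big(\|W(t_0)\|_\cX^2+\int_{t_0}^{t_1}\|F\|_\cX^2dt\Big).
\]
Also $\int_{t_0}^{t_1}G^Cdt\le\tau T^{-1}\cN(t_0,t_1)$. Insert these bounds and \eqref{F} into \eqref{basic}. Take $N$ large, and then $T$ large and $\e$ small, all depending on $\tau$. We get $\cN(t_0,t_1)\le Ce^{\eta\tau}\cI(t_0)$. Writing $\cN(t)=\cN(T,t)$ and $\cI=\cI(T)$, we deduce
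\begin{equation}\label{slow}
\cN(t_1)\le C_2e^{\eta\tau}(\cN(t_0)+\cI),\qquad 0\le t_1-t_0\le\tau,
\end{equation}
with $C_2$ independent of $\tau$.

Let $\Gamma(t)=\int_T^tG^S$. By \eqref{terminal}, $\Gamma\le\cN\le C_1(\cI+\Gamma')$. Hence $e^{-t/C_1}(\Gamma-C_1\cI)$ is nondecreasing. Averaging over $[t,t+1]$ also gives $\cN(t)\le C_1(\cI+\Gamma(t+1))$. For $T\le t\le T_1-\tau$ it follows that
\[
e^{(\tau-1)/C_1}\Big(\frac{\cN(t)}{C_1}-(1+C_1)\cI\Big)\le\Gamma(t+\tau)\le C_2e^{\eta\tau}(\cN(t)+\cI).
\]
Fix $\tau$ so large that $C_2e^{\eta\tau-(\tau-1)/C_1}\le1/(2C_1)$. Then $\cN(t)\le C\cI$ for these $t$. Since $\cN(T)\le\cI$, one more application of \eqref{slow}, with $t_0=\max\{T,T_1-\tau\}$, gives $\cN(T_1)\le C_0\cI$. \qed

\subsection{Other wave patterns}\label{sec:other}
Consider any Riemann solution without vacuum whose shocks are spectrally stable. Define 1-shocks and 3-rarefaction waves by the symmetry $(x,u)\mapsto(-x,-u)$, and give each shock its own shift in \eqref{Ubar}. Theorem \ref{thm:strong} holds for this pattern, with the following changes in the proof.

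The weights $m^R$, $m^S$ and $v_*-v^R$ become sums over the rarefaction waves or over the shocks, and $\iota$ runs over all waves. The wave speeds are separated, so again $\iota\le C(t+|x|)^{-4}$. In (B), $\Omega$ excludes the $L$-neighborhood of each shock. Each shock has its own cutoff $\zeta_+$ on the side away from the contact wave, and $\zeta_-$ is the product of the cutoffs on the sides facing it. The comparison with $f(t,0)$ in Lemma \ref{lem:entropy} is made between the lines $x=\sigma t/2$ belonging to the shocks. The identities of Sections \ref{sec:energy} and \ref{sec:modes} are unchanged, and the flux in Lemma \ref{lem:acoustic} becomes a sum over the shocks. Lemmas \ref{lem:semigroup}--\ref{lem:frequency} and \eqref{F} are applied to each shock, and the results are added. If there is no shock, then $m^S=0$ and $a=\zeta=1$, and Lemmas \ref{lem:L2} and \ref{lem:entropy} already give the a priori estimate.

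\appendix
\section{Proof of Theorem \ref{thm:spectral}}\label{app}

We write $(v,u,\theta)$ for the profile. Constants depend only on $\gamma,R,\mu$ and the end states. We first take $\alpha$ small, and then $\kappa$ small depending on $\alpha$.

\smallskip\noindent$\bullet$ Step 1 (The profile). We claim that
\begin{equation}\label{slope}
0<v'\le C,\qquad c_v\theta'=(-\Pi+O(\alpha))v',\qquad \mu\sigma v''=(\gamma\Pi-\sigma^2v+O(\alpha))v' .
\end{equation}
For $\kappa=0$, system \eqref{ode} is planar. With $\omega=\theta-\theta_0(v)$ it reads
\[
\mu\sigma v'=v\Pi-R\theta_0(v)-R\omega,\qquad \omega'=-\frac{\sigma c_vv}\alpha\omega+\frac{\Pi v'}{c_v}.
\]
By Gilbarg \cite{G51}, an orbit with $v$ increasing and $\theta$ decreasing joins the saddle $U^*$ to the attracting node $U_+$. On it $v'=O(1)$, and hence $\omega=O(\alpha)$. So the Jacobian $(a_{ij})$ along its closure has $a_{22}\le-c/\alpha$, and its other entries are $O(1)$. Under the linearized flow, the slope $j$ of a vector solves $j'=a_{21}+(a_{22}-a_{11})j-a_{12}j^2$. Thus the cone $|j|\le\Lambda\alpha$ is strictly invariant for a large fixed $\Lambda$ and small $\alpha$. At the saddle it therefore contains the unstable direction.

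Now fix $\alpha$. For $\kappa>0$, the variable $\mathsf w=v'$ solves
\[
\kappa\mathsf w'=v^4(v\Pi-R\theta-\mu\sigma\mathsf w)+\frac{5\kappa\mathsf w^2}{2v}.
\]
The critical manifold $\mu\sigma\mathsf w=v\Pi-R\theta$ is normally attracting. By Fenichel's theorem \cite{F79}, its compact pieces persist for small $\kappa$ as locally invariant graphs. These contain the nearby equilibria, and the vector field on them converges in $C^1$ to the planar one. So the orbit from the saddle to the attracting node persists, and the cone remains invariant along it. By Lemma \ref{lem:profile} this orbit is $U^S$. Its tangent vector never vanishes and stays in the cone, so $v'>0$ and $|\omega'|\le\Lambda\alpha v'$. Differentiating the equation for $v'$ on the graph gives \eqref{slope}. In particular $\Pi\ge p_+>0$.

\smallskip\noindent$\bullet$ Step 2 (The integrated equations). Let $\cL W=\lambda W$, where $W=(\phi,\psi,\vt)\in\cX^2$, $\re\lambda\ge0$ and $\lambda\ne0$. By \eqref{lincons}, $(\Phi,\Psi,Z):=\lambda^{-1}(\sigma\,d\cC\,W-d\cJ\,W)$ is an $L^2$ primitive of $d\cC\,W$. Put $c_v\Xi=Z-u\Psi$ and $\mathsf D=\lambda-\sigma\pa_y$. Let $\epsilon$ stand for any term that is $O(\kappa v'(|\phi|+|\phi'|))$. Then $\Phi'=\phi$, $\Psi'=\psi$, $c_v\Xi'=c_v\vt+\sigma v'\Psi+\epsilon$, and
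\begin{equation}\label{eigen}
\begin{aligned}
&\mathsf D\Phi-\psi=0,\\
&v\mathsf D\Psi+R\vt-\mu\psi'-\Pi\phi+\kappa v^{-4}\phi''=\epsilon,\\
&c_v\mathsf D\Xi+\Pi\psi+\sigma^2v'\Psi=\frac\alpha v\Big(\vt'-\frac{\theta'\phi}v\Big)+\kappa v^{-5}v'\psi'+\epsilon .
\end{aligned}
\end{equation}
Define
\[
E=\re\lambda\,\|\Psi\|^2+\|\psi\|^2+\alpha\|\vt\|^2+\int v'(|\Psi|^2+|\Xi|^2)\,dy,\qquad E_1=\|\phi\|^2+\kappa\|\phi'\|^2 .
\]

\smallskip\noindent$\bullet$ Step 3 (Estimate of $E$). We use multipliers of the type introduced by Kawashima and Matsumura \cite{KM85}. Multiply \eqref{eigen} by $\overline\Phi$, $\overline\Psi/\Pi$ and $R\overline\Xi/\Pi^2$, add, integrate, and take real parts. Recall that $\Pi'=-\sigma^2v'$. The terms $\psi\overline\Phi$ and $\phi\overline\Psi$ cancel. So do the terms
\[
\frac R\Pi(\Xi'\overline\Psi+\psi\overline\Xi)+\frac{R\sigma^2v'}{\Pi^2}\Psi\overline\Xi .
\]
The terms with $\lambda$ give at least $c\re\lambda\,\|\Psi\|^2$, and the transport term for $\Xi$ gives $\int\sigma^3c_vRv'\Pi^{-3}|\Xi|^2$. With $z=\Psi/\Pi$ and \eqref{slope}, the remaining terms that involve only $\Psi$ are
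\begin{align*}
&\int\Big(\frac\sigma2\Big(\frac v\Pi\Big)'-\frac{\sigma(\gamma-1)v'}\Pi\Big)|\Psi|^2+\mu\re\int\psi\overline{z'}\\
&\qquad=\int\mu\Pi|z'|^2+\frac\sigma2\int\Big((\Pi+\sigma^2v)v'-2(\gamma-1)\Pi v'+\mu\sigma v''\Big)|z|^2\\
&\qquad=\int\mu\Pi|z'|^2+\frac\sigma2\int(3-\gamma+O(\alpha))\,\Pi v'|z|^2 .
\end{align*}
Since $\gamma<3$, this is at least $c\int(|\psi|^2+v'|\Psi|^2)$. After integration by parts, heat conduction contributes
\[
\int\frac{\alpha R}{v\Pi^2}|\vt|^2+O(\alpha)\int\Big(v'(|\vt|+|\phi|)(|\Psi|+|\Xi|)+|\vt||\epsilon|\Big).
\]
The terms $\kappa v^{-4}\phi''$ and $\kappa v^{-5}v'\psi'$, also integrated by parts, contribute
\[
O(\kappa)\int\Big(|\phi'|(|\psi|+v'|\Psi|)+v'|\psi|(|\Xi|+|\Xi'|)\Big).
\]
All other terms are $O(1)\int|\epsilon|(|\Psi|+|\Xi|)$. By Young's inequality,
\begin{equation}\label{E}
E\le C\alpha^{1/2}(E+\alpha E_1)+C\kappa^{1/2}(\alpha^{-1}E+E_1).
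\end{equation}

\smallskip\noindent$\bullet$ Step 4 (Estimate of $E_1$). Multiply the second equation of \eqref{eigen} by $-\overline\phi$ and integrate. Since $\psi'=\mathsf D\phi$, the viscous term gives $\mu\re\lambda\,\|\phi\|^2$. Moreover $\lambda\overline\phi=2(\re\lambda)\overline\phi-\overline{(\sigma\phi+\psi)'}$, so
\[
\lambda\int v\Psi\overline\phi=2\re\lambda\int v\Psi\overline\phi+\int(v\psi+v'\Psi)\overline{(\sigma\phi+\psi)} .
\]
For small $\kappa$, Young's inequality now yields
\[
E_1\le C\Big(\re\lambda\,\|\Psi\|^2+\|\psi\|^2+\|\vt\|^2+\int v'|\Psi|^2\Big)\le C\alpha^{-1}E .
\]
With \eqref{E} we get $E\le C(\alpha^{1/2}+\kappa^{1/2}\alpha^{-1})E$. For small $\alpha$, and then small $\kappa$, this forces $E=E_1=0$, so $W=0$. The shock is spectrally stable, and Theorem \ref{thm:strong} applies. \qed

\end{document}
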